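# High-frequency identification of parabolic stochastic PDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask what can be learned about a nonlinear stochastic heat equation from finitely many sensors that record one path during a fixed time interval. Our main result is a necessary and sufficient condition for two such non-Gaussian records to have equivalent laws. It covers all diffusion matrices up to dimension three, apart from one noise exponent, and isotropic or generic matrices in every dimension. If the noise is multiplicative, a single sensor reveals the dimension of space and the eigenvalue ratios of the diffusion matrix in arbitrarily short time. Several sensors separate diffusivity from volatility precisely when the noise has a Riesz covariance of order at most one. The reaction term can never be estimated.

## 1. Introduction

A spatially extended random system is seldom seen as a whole. A membrane potential is recorded by an electrode, and a concentration in the ocean by a few moored probes. Before asking how accurately a coefficient of the system can be estimated from such data, one has to know whether it can be estimated at all.

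We study this question for the parabolic stochastic PDE
$$\partial_t u=Lu+f(u)+\sigma(u)\dot W,\qquad L=\tfrac12\nabla\cdot A\nabla,\qquad u(0,\cdot)=u_0,\tag{1.1}$$
on $[0,T]\times\mathbb R^d$. The diffusion matrix $A$ is symmetric and positive definite, $f$ is a reaction term, and $\sigma(u)$ is the volatility. The Gaussian noise $\dot W$ is white in time, and its spatial covariance is homogeneous of degree $-\alpha$.

### 1.1. Objective and related literature

Sensors at distinct points $x_1,\dots,x_N$ produce the *record* $Y=(Y^1,\dots,Y^N)$, where $Y^j(t)=u(t,x_j)$. It is sampled with step $\Delta_n\to0$, while $N$ and $T$ stay fixed. If two models give equivalent laws to $Y$, no quantity on which they differ has a consistent estimator. Our objective is to find the equivalence classes.

Temporal power variations estimate $\alpha$ and a combination of volatility and diffusivity. For $A=\kappa I$, this combination is $\sigma^2\kappa^{-\alpha/2}$. The method goes back to Pospíšil and Tribe [21]; see [1, 4, 10] for Gaussian models. Chong [8] developed it for stochastic volatility and colored noise, and [9, 16, 19] treat multiplicative noise. Section 2.3 of [8] argues that $\kappa$ and $\sigma$ cannot be separated with finitely many sensors, because normalized increments at different sites are asymptotically independent.

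As far as we know, equivalence classes for such data have only been determined in Gaussian models. Hildebrandt and Trabs [14, Proposition 2.3] find them for a linear equation with space-time white noise observed at one point. Castruccio [6] treats a wide class of stationary Gaussian fields. Cheridito [7] and van Zanten [23] show that adding an independent fractional Brownian motion to another one preserves the equivalence class if the added Hurst index is larger by more than $1/4$.

These tools are not available for (1.1). The record is in general neither Gaussian nor Markov, and it is not a semimartingale. Comparing the whole solution fields does not help either, since their laws are typically singular even when the laws of the records are equivalent.

### 1.2. Results and methodology

Theorem 2.4 gives the classification. Besides the observed initial values, $\alpha$ and the known combination of $\sigma$ and $A$, it contains two further invariants.

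- **Geometry from one sensor.** If $\sigma$ is not constant, one scalar path determines $d$ and, under a mild condition, the matrix $A$ up to rotation and scale (Theorem 2.3). This includes the parabolic Anderson model. With additive noise, the same sensor determines neither.
- **Diffusivity from two sensors.** For Riesz noise with $\alpha\le1$, two sensors determine $\kappa$ and $\sigma$ separately, also under general stochastic volatility (Theorem 2.2 and Remark 2.6). So the conclusion of [8] fails in this range. We prove that it holds for (1.1) when $\alpha>1$ or the noise is white.

Nothing else can be estimated consistently.

The geometric information is carried by the skewness of the increments. We show that the limits of cubic variations determine the law of the angle between two independent frequencies of the noise. Recovering $A$ from this law is a phase retrieval problem. Nontrivial limits of weighted cubic variations are known for fractional Brownian motion [18]. Realized covariations have been used to estimate noise covariances from dense space-time data [20].

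To prove equivalence, we steer one solution so that it reproduces the record of another, and we bound the entropy cost. Coupling through a feedback drift is an idea from the ergodic theory of stochastic PDEs [5, 13]. Our feedback has a gain that diverges at the sensors, and it passes through a cascade of heat equations to become smooth enough. For $\alpha>1$ we must also remove the correlation between the sensors. The energy of the control that does so diverges. We use integration by parts in the manner of Bismut [2] to show that its conditional mean, given the controlled noise, has bounded energy.

Section 2 states the results and Section 3 gives the structure of the proofs. The appendices contain the details. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\sim$ for equivalence of measures, $\mathrm{KL}$ for relative entropy, and $\lesssim$ for an inequality up to a constant.

## 2. Model and main results

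The noise has covariance $\delta_0(t-s)F(x-y)$. Either $F(x)=|x|^{-\alpha}$ with $0<\alpha<d\wedge2$ (*Riesz noise*), or $d=\alpha=1$ and $F=\delta_0$ (*white noise*). Put
$$H=\frac12-\frac\alpha4,\qquad \beta=2H,\qquad \nu=\frac{d-\alpha}2 .$$

**Assumption A.** The functions $f$, $\sigma$ and $\sigma'$ are Lipschitz, and $u_0$ is bounded and Lipschitz.

**Assumption B.** Assumption A holds, and $0<\inf\sigma\le\sup\sigma<\infty$.

Under Assumption A, equation (1.1) has a unique mild solution, with bounded moments of all orders [11]. By [22], for all $p\ge2$ and $H'<H$,
$$\|u(t,x)-u(s,y)\|_p\lesssim|t-s|^{H'}+|x-y|^{2H'}.\tag{2.1}$$
We write $P$ for the law of $Y$ on $C([0,T];\mathbb R^N)$. Objects belonging to a second model carry a tilde. The two models share $N$ and $T$, but may differ in everything else.

Let $G_t$ be the $N(0,tA)$ density, with $G_t=0$ for $t\le0$. Define
$$c_A=(G_1*F)(0),\qquad \varsigma=\sqrt{c_A}\,\sigma,\qquad C_{jk}=\frac{F(x_j-x_k)}{c_A}\quad(j\ne k).$$
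We call $\varsigma$ the *effective volatility*. For white noise, $C_{jk}=0$. For $A=\kappa I$, we have $c_A=c_I\kappa^{-\alpha/2}$.

### 2.1. Limit theorems for cubic variations and covariations

Fix an integer $M\ge4/\alpha$, and let
$$D_i=\sum_{j=0}^M(-1)^{M-j}\binom MjY^1((i+j)\Delta_n)$$
be the increments of order $M$ at the first sensor. For integers $k,l>M$, set
$$V^n(t)=\Delta_n^{\alpha/2}\sum_iD_i^2,\qquad V^n_{k,l}(t)=\Delta_n^{\alpha-1}\sum_iD_iD_{i+k}D_{i+k+l}.$$
The sums contain all terms that only use observations in $[0,t]$.

**Theorem 2.1.** *Under Assumption A, there is $\eta>0$ such that for all $t\le T$,*
$$\Big\|V^n(t)-\gamma\int_0^t\varsigma^2(Y^1(s))\,ds\Big\|_2+\Big\|V^n_{k,l}(t)-\Gamma_{k,l}\int_0^t(\varsigma^3\varsigma')(Y^1(s))\,ds\Big\|_2\lesssim\Delta_n^\eta .$$
*The constant $\gamma>0$ depends only on $(\alpha,M)$. The array $(\Gamma_{k,l})$ depends only on $(\alpha,M,d,A)$. Both are given in (C.1).*

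The next result allows for general stochastic volatility. It concerns the realized covariation, without any normalization:
$$\mathrm{RC}(\Delta)=\sum_{1\le i\le T/\Delta}\ \prod_{j=1}^2\big(Y^j(i\Delta)-Y^j((i-1)\Delta)\big).$$

**Theorem 2.2.** *Let $\alpha\le1$, and let $u_0$ be bounded and Lipschitz. In (1.1), replace $f(u)$ and $\sigma(u)$ by predictable fields $f(t,x)$ and $\sigma(t,x)$ with bounded fourth moments. Assume that $\|\sigma(t,x)-\sigma(t,y)\|_2\lesssim|x-y|^\delta$ for some $\delta\in(0,1]$. Put*
$$I_{12}=F(x_1-x_2)\int_0^T\sigma(t,x_1)\sigma(t,x_2)\,dt .$$
*Then*
$$\|\mathrm{RC}(\Delta)-I_{12}\|_1\lesssim\Delta^{(1-\alpha)/2}+\Delta^{\delta/2}\quad\text{if }\alpha<1,$$
$$\Big\|\frac1n\sum_{j=1}^n\mathrm{RC}(2^{-j})-I_{12}\Big\|_1\lesssim n^{-1/2}\quad\text{if }\alpha=1 .$$

By (2.1), this applies under Assumption A, and the rate for $\alpha<1$ is then $\Delta^{(1-\alpha)/2}$.

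### 2.2. Identification of dimension and diffusion matrix

Let $a_1\le\dots\le a_d$ be the eigenvalues of $A$. We say that $A$ and $\tilde A$ have the *same shape* if $d=\tilde d$ and $\tilde A=cOAO^\top$ for some $c>0$ and some orthogonal $O$. We call a model *rigid* in each of the following cases:

- $d\le2$;
- $d=3$ and $\alpha\ne3/2$;
- $A$ is a multiple of the identity;
- $d\ge4$ and the numbers $\log(a_{i+1}/a_i)$ are linearly independent over $\mathbb Q$.

For $d\ge4$, the last condition holds for Lebesgue-almost every $A$.

**Theorem 2.3 (One sensor).** *Let two models satisfy Assumption A, with $(\sigma\sigma')(u_0(x_1))\ne0$ in both. Suppose that the laws of $Y^1$ and $\tilde Y^1$ on $[0,T]$ are not mutually singular. Then*
$$\alpha=\tilde\alpha,\qquad d=\tilde d,\qquad a_d/a_1=\tilde a_d/\tilde a_1 .$$
*If the first model is rigid, then $A$ and $\tilde A$ have the same shape. If $d=3$ and $\alpha=3/2$, then $\tilde A$ has the shape of $A$ or of $A^{-1}$.*

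Here $T>0$ is arbitrary, and the coefficients $f$ and $\sigma$ are unknown. The models are separated by the statistics of Theorem 2.1.

### 2.3. Classification of the observed laws

**Theorem 2.4 (Classification).** *Let two models satisfy Assumption B, and let the first be rigid. Then $P\sim\tilde P$ if and only if the following three conditions hold:*

1. *$\alpha=\tilde\alpha$, $\varsigma=\tilde\varsigma$, and $u_0(x_j)=\tilde u_0(\tilde x_j)$ for all $j$.*
2. *If $\alpha\le1$, then $C_{jk}=\tilde C_{jk}$ for all $j\ne k$.*
3. *If $\sigma$ is not constant, then $A$ and $\tilde A$ have the same shape.*

*Rigidity is needed only for the necessity of (3). Moreover, if $\alpha>1$ or the noise is white, then $P$ is equivalent to the product of its $N$ marginals.*

Thus $f$, the initial condition away from the sensors, and the orientation of $A$ cannot be estimated consistently. For $\alpha>1$, neither can the distances between the sensors.

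**Corollary 2.5.** *Let $A=\kappa I$ and $\Delta_n=2^{-n}$. Suppose that $d$, $\alpha$ and the sensor positions are known, while $\kappa$ and $\sigma$ are unknown and Assumption B holds. A consistent estimator of $\kappa$ exists if and only if $N\ge2$ and the noise is a Riesz noise with $\alpha\le1$.*

**Remark 2.6.** Consider the initial value problem for the stochastic volatility model of [8], with Riesz noise and $\alpha<1$. Let $\sigma>0$ satisfy the hypotheses of Theorem 2.2 and be uniformly $L^2$-continuous. Let $\mathrm{AC}(\Delta)$ be $\mathrm{RC}(\Delta)$ with each summand replaced by its absolute value. Theorem 2.1 and Remark 2.7 of [8] give
$$\Delta^{\alpha/2}\mathrm{AC}(\Delta)\xrightarrow{\ \mathbb P\ }\frac{2c_A}{\pi\beta}\int_0^T\sigma(t,x_1)\sigma(t,x_2)\,dt .$$
Together with Theorem 2.2, this yields the explicit estimator
$$\left(\frac{2c_I|x_1-x_2|^\alpha}{\pi\beta}\cdot\frac{|\mathrm{RC}(\Delta_n)|}{\Delta_n^{\alpha/2}\mathrm{AC}(\Delta_n)}\right)^{2/\alpha}\xrightarrow{\ \mathbb P\ }\kappa .$$
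For $\alpha=1$, replace $\mathrm{RC}$ by its average over dyadic scales.

**Remark 2.7.** The noise is isotropic, so it is the anisotropy of the diffusion relative to the noise that is identified. We do not know whether (3) is necessary without rigidity. The parabolic Anderson model is covered by Theorems 2.1–2.3, but our proof of equivalence needs Assumption B. We make no claim that the rates above are optimal.

## 3. Overview of proofs

Multiplying $F$ by $c^2$ and $\sigma$ by $1/c$ changes neither the solution nor $\varsigma$ and $C_{jk}$. We use this freedom without further comment. Theorems 2.1 and 2.2 are proved in Appendix C.

### 3.1. Overview of the proof of Theorem 2.3

Put $B=A^{-1}$. Let $\omega,\omega'$ be independent points of the unit sphere, each with density proportional to $(\omega\cdot B\omega)^{-\nu}$. Define
$$\Theta=\omega\cdot\omega',\qquad \Xi=\log\frac{\omega\cdot B\omega}{\omega'\cdot B\omega'} .$$
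The following lemmas are proved in Appendix D. In each of them $\alpha$ and $M$ are fixed.

**Lemma 3.1.** *The numbers $\Gamma_{k,l}$, $k,l>M$, determine the law of $\Theta$.*

**Lemma 3.2.** *The law of $\Theta$ determines $d$ and the law of $\Xi$.*

**Lemma 3.3.** *If $d=\tilde d$ and $\Xi$ has the same law as $\tilde\Xi$, then the conclusions of Theorem 2.3 about $A$ and $\tilde A$ hold.*

*Proof of Theorem 2.3.* Take $M\ge4/(\alpha\wedge\tilde\alpha)$ and $\Delta_n=2^{-n}$. By Borel–Cantelli, the limits in Theorem 2.1 hold almost surely for all $k,l$ and all rational $t$. As the laws are not singular, some path $y$ has the initial value and the limits required by both models.

The quadratic limits are positive and finite. This forces $\alpha=\tilde\alpha$, and then $\varsigma^2=\tilde\varsigma^2$ on the range of $y$. That range is a nondegenerate interval, so $\varsigma^3\varsigma'=\tilde\varsigma^3\tilde\varsigma'$ on it. For small $t$ we have $\int_0^t(\varsigma^3\varsigma')(y(s))\,ds\neq0$. Hence $\Gamma_{k,l}=\tilde\Gamma_{k,l}$, and the three lemmas apply. ∎

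### 3.2. Overview of the proof of Theorem 2.4

#### Step 1: Splitting the noise

For Riesz noise, write $F(x)=\int_0^\infty\varphi(x/r)r^{-\alpha-1}\,dr$. Here $\varphi$ is the convolution square of a smooth, radial, nonnegative function and is supported in the unit ball. Choose $R$ so that, in each model, the sensors are more than $10R$ apart. Splitting the integral at $r=R$ gives $F=F^0+F^1$.

Both parts are positive definite. The function $F^1$ has bounded derivatives of all orders. The function $F^0$ vanishes for $|x|>R$ and satisfies
$$0\le F^0\le F,\qquad \hat F^0(\xi)=\int_0^Rr^{d-\alpha-1}\hat\varphi(r\xi)\,dr\gtrsim(1+|\xi|)^{-2\nu}.\tag{3.1}$$
For white noise, take $F^0=F$ and $F^1=0$. Accordingly, $W=W^0+S$ with independent summands.

We work in the following *extended class* of models:
$$du=(Lu+f(u))\,dt+\sigma(u)(dW^0+dS).\tag{3.2}$$
Space is now a finite disjoint union of copies of $\mathbb R^d$. The noise $W^0$ has covariance $F^0$ on each copy and is independent across copies. The Gaussian noise $S$ is white in time and independent of $W^0$. Its spatial covariance $\Lambda$ is bounded, and $\|S(1,x)-S(1,y)\|_2\lesssim|x-y|$ within each copy. Sensors on the same copy are more than $10R$ apart.

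In Steps 2–4, we fix $L$, $F^0$ and $\sigma$, normalized so that $0<\sigma_*\le\sigma\le1$.

#### Step 2: Tracking an approximate solution

Let $\mathcal B_k$ be the union of the balls of radius $kR$ around the sensors. Choose a smooth function $\mathfrak d$ with values in $[0,1]$ that equals $|x-x_j|^2$ near $x_j$, is positive away from the sensors, and equals $1$ outside $\mathcal B_1$. For $\varepsilon\in(0,1]$, put
$$\rho=\big((\varepsilon^2+\mathfrak d)/2\big)^{1/2}.$$
Then $\rho\le1$, $\rho(x_j)\le\varepsilon$ and $|\nabla^k\rho|\lesssim\rho^{1-k}$. All constants are independent of $\varepsilon$ unless stated otherwise.

Fix $\theta\in(0,\alpha/2]$. If $\alpha>1$, so that $\beta<1/2$, take $\theta$ small enough that
$$\eta_*=\tfrac12-\beta-\theta(\tfrac12+\nu)>0.\tag{3.3}$$
For a random field $g$, write
$$[g]_\lambda(x)=\Big(\int_0^Te^{-2\lambda t}\|g(t,x)\|_2^2\,dt\Big)^{1/2},\qquad [g]=[g]_0 .$$

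**Lemma 3.4.** *Let $P$ be the law of the record of (3.2). Let $U$ be a predictable field with bounded second moments that satisfies, in the mild sense,*
$$dU=(LU+f(U)+e_0)\,dt+(\sigma(U)+e_1)\,dW^0+\sigma(U)\,dS+dE,\qquad U(0)=u_0+e_2 .$$
*Here each $E(\cdot,x)$ is a continuous martingale starting at zero. Suppose that*
$$[e_0]\le K,\qquad [e_1]\le K\rho^{1+\theta},\qquad \|E(T,\cdot)\|_2+|e_2|\le K\rho .$$
*Then there is an $\mathbb R^N$-valued process $X$ such that*
$$\mathrm{KL}(\mathrm{Law}\,X\,|\,P)\lesssim K^2,\qquad \sum_j\int_0^T\|X^j(t)-U(t,x_j)\|_2^2\,dt\lesssim K^2\varepsilon^2 .$$

#### Step 3: Locality

We apply Lemma 3.4 to the solution of another model, transplanted to the neighborhoods of the sensors.

**Proposition 3.5.** *Within the extended class, the equivalence class of $P$ depends only on the vector $(u_0(x_j))_j$ and the matrix $(\Lambda(x_j,x_k))_{j,k}$.*

#### Step 4: Removing the smooth noise

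Omitting $S$ produces an error $E$ that does not vanish at the sensors, so Lemma 3.4 does not apply directly. A second, faster feedback overcomes this when (3.3) holds.

**Proposition 3.6.** *If $\alpha>1$, replacing $S$ by $0$ in (3.2) does not change the equivalence class of $P$.*

Lemma 3.4 and the two propositions are proved in Appendix E.

#### Step 5: Conclusion

*Product structure.* Compare the given model with $N$ independent copies of it, each carrying one of the sensors. For white noise, Proposition 3.5 shows that the two laws are equivalent. For $\alpha>1$, apply Proposition 3.6 to both models first.

*Sufficiency for nonconstant $\sigma$.* Suppose that (1)–(3) hold, with $\tilde A=cOAO^\top$. The field $\tilde u(t,\sqrt c\,Ox)$ solves (1.1) with matrix $A$ and volatility $c^{-\alpha/4}\tilde\sigma$. If the sensors are moved accordingly, the record, $\tilde\varsigma$ and $\tilde C_{jk}$ are unchanged. So we may assume $\tilde A=A$, and then $\tilde\sigma=\sigma$.

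If $\alpha\le1$, condition (2) gives $F^1(x_j-x_k)=F^1(\tilde x_j-\tilde x_k)$ for all $j,k$, and Proposition 3.5 applies. If $\alpha>1$, use Proposition 3.6 first.

*Sufficiency for constant $\sigma$.* Normalize both models so that $\sigma=\tilde\sigma=\varsigma$. With one sensor, $f=0$ and constant $u_0$, the record is Gaussian with covariance
$$\varsigma^2\int_0^{t\wedge t'}(t+t'-2s)^{-\alpha/2}\,ds ,$$
whatever $d$ and $A$ are. Proposition 3.5 and the product structure now settle the case $\alpha>1$.

For $\alpha\le1$, apply Proposition 3.5 with $N$ copies of $\mathbb R^d$, $f=0$, and $u_0$ and $S$ constant on each copy. It shows that $P$ is equivalent to a Gaussian law with mean $(u_0(x_j))_j$ and covariance $\Sigma+\Sigma_C$. Here $\Sigma$ is block diagonal and $\Sigma_C$ has kernel $\varsigma^2C_{jk}1_{j\ne k}(t\wedge t')$. By (2), the second model gives $\tilde\Sigma+\Sigma_C$.

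By the one-sensor case and Proposition 3.5, the Gaussian laws with covariances $\Sigma$ and $\tilde\Sigma$ are equivalent. By the Feldman–Hájek theorem [3], this means that the two forms are comparable and that $\tilde\Sigma-\Sigma$ is Hilbert–Schmidt relative to $\Sigma$.

Each block of $\Sigma$ dominates the Brownian covariance $\varsigma^2F^1(0)(t\wedge t')$, and $F^1(0)\to\infty$ as $R\to0$. For small $R$ we therefore have $\pm\Sigma_C\le\Sigma/2$, and likewise $\pm\Sigma_C\le\tilde\Sigma/2$. So both Feldman–Hájek conditions persist after adding $\Sigma_C$.

*Necessity.* Let $P\sim\tilde P$. The initial values agree. As in Section 3.1, $\alpha=\tilde\alpha$, and almost surely $\varsigma=\tilde\varsigma$ on the range of $Y^1$.

This range contains any given level with positive probability. Indeed, by Proposition 3.5 we may replace $f$ by an arbitrarily large constant of either sign, while the stochastic integral in $Y^1(T)$ keeps a bounded variance. Hence $\varsigma=\tilde\varsigma$.

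Since $I_{12}=C_{12}\int_0^T\varsigma(Y^1)\varsigma(Y^2)\,dt$, Theorem 2.2 gives (2). If $\sigma$ is not constant, then with positive probability $\int_0^t(\varsigma^3\varsigma')(Y^1)\,ds\ne0$ for some rational $t$. So $\Gamma_{k,l}=\tilde\Gamma_{k,l}$, and Lemmas 3.1–3.3 give (3). ∎

*Proof of Corollary 2.5.* Outside the stated range, the models $(\kappa,\kappa^{\alpha/4}\sigma_0)$, $\kappa>0$, have equivalent laws by Theorem 2.4. Inside it, Theorem 2.2 estimates $C_{12}\int_0^T\varsigma(Y^1)\varsigma(Y^2)\,dt$, and $C_{12}$ is a known positive multiple of $\kappa^{\alpha/2}$.

To estimate the integral itself, divide $[0,T]$ into $n$ equal blocks. On each block, take the geometric mean over the two sensors of the increments of $V^n/\gamma$, and sum over the blocks. This is consistent by Theorem 2.1 and the continuity of $Y$. ∎

## Appendix A. Auxiliary results

Let $\mathcal H$ be the spatial Cameron–Martin space of $W^0$. By (3.1), its norm is bounded by a multiple of the Sobolev norm of order $\nu$. Define the *energy* of a random field $h$ by
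$$\mathcal E(h)=\mathbb E\int_0^T\|h(t)\|_{\mathcal H}^2\,dt .$$
For predictable $h$ of finite energy, put $W^h=W^0+\int_0^\cdot h\,dt$. We use two standard bounds:
$$\mathrm{KL}\big(\mathrm{Law}(W^h,S)\,|\,\mathrm{Law}(W^0,S)\big)\le\tfrac12\mathcal E(h),\tag{A.1}$$
$$\mathrm{KL}\big(\mathrm{Law}\,W^h\,|\,\mathrm{Law}\,W^0\big)\le\tfrac12\mathcal E\big(\mathbb E[h\,|\,W^h]\big).\tag{A.2}$$
The first is the entropy form of Girsanov's theorem; see [15]. In the second, we condition on the whole path of $W^h$. By the innovation theorem [17, Chapter 7], applied in an orthonormal basis, $W^h$ is a noise plus the drift $\mathbb E[h(t)\,|\,W^h(s),s\le t]$ in its own filtration. Now (A.1) and Jensen's inequality give (A.2).

The solution of (3.2) driven by $(W^h,S)$ is the same measurable function of the driving noises as for $h=0$. This follows from Girsanov's theorem and pathwise uniqueness, after stopping when $\int\|h\|_{\mathcal H}^2\,dt$ becomes large. So both bounds pass to the records.

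**Lemma A.1.** *Let $P$ and $P'$ be laws of records, and let $X_\varepsilon-X_\varepsilon'\to0$ in probability in $L^2([0,T];\mathbb R^N)$. Suppose that $\mathrm{KL}(\mathrm{Law}\,X_\varepsilon|P)\le a<\infty$ and $\mathrm{KL}(\mathrm{Law}\,X'_\varepsilon|P')\le a'<\infty$. Then every $P$-null set has $P'$-measure at most $\sqrt{a'/2}$.*

*Proof.* Relative entropy is lower semicontinuous and has weakly compact sublevel sets [12, Lemma 1.4.3]. So the two families have a common limit point $\pi$ with $\pi\ll P$ and $\mathrm{KL}(\pi|P')\le a'$. Apply Pinsker's inequality, noting that Borel subsets of $C([0,T];\mathbb R^N)$ are Borel in $L^2$. ∎

## Appendix B. Heat kernel estimates

Write $\langle g,g'\rangle_F=\int g\,(F*g')\,dx$. We have
$$|\partial_t^kG_t|\lesssim t^{-k}G_{2t},\qquad \sup_x(G_t*F)(x)\lesssim t^{-\alpha/2}.\tag{B.1}$$
If $\|X(s,y)\|_p\le g(s,y)$ with $p\ge2$, the Burkholder–Davis–Gundy and Minkowski inequalities give
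$$\Big\|\iint X\,dW\Big\|_p^2\lesssim\int\langle g(s),g(s)\rangle_F\,ds.\tag{B.2}$$
Let $K(s,y)$ be a difference of order $M\ge2$ and step $\Delta$ of $t\mapsto G_{t-s}(y)$, and put $K^*=|K|(1+|y|/\sqrt\Delta)$. Scaling and (B.1) yield
$$\int\langle K^*(s),K^*(s)\rangle_F\,ds\lesssim\Delta^{2H},\qquad \iint|K|\,dy\,ds\lesssim\Delta.\tag{B.3}$$
For $M=1$, the first bound holds with $|K|$ in place of $K^*$. The second holds on bounded time intervals with an extra factor $|\log\Delta|$.

We now add a killing term. Choose a smooth $\chi$ with $1_{\mathcal B_2}\le\chi\le1_{\mathcal B_3}$. For $r\in(0,1]$ and $\vartheta\in\{0,\theta\}$, put
$$\ell=r\rho^{1+\vartheta},\qquad \mathcal V=\chi\ell^{-2},\qquad Q_t=e^{t(L-\mathcal V)},\qquad \mathcal Rg(t)=\int_0^tQ_{t-s}g(s)\,ds .$$
The kernel of $Q_t$ lies between $0$ and $G_t$. Stochastic convolutions with $Q$ are denoted by $\mathcal R(g\,dW^0)$ and so on. Fix $\delta_0\in(0,1/2)$ with
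$$(1-\sigma_*)(1-\delta_0)^{-d-1}<1.\tag{B.4}$$

**Lemma B.1.** *There is $r_0>0$ such that for all $r\le r_0$ and $q\in[0,6]$,*
$$Q_t\ell^q+(1-\delta_0)\int_0^tQ_s(\mathcal V\ell^q)\,ds\le\ell^q.\tag{B.5}$$
*Consequently,*
$$\int_0^TQ_s\chi\,ds\le2\ell^2,\qquad \int_0^TQ_s\ell^q\,ds\lesssim_r\ell^{q+2}\quad(0\le q\le4).\tag{B.6}$$
*Let $Z$ be $W^0$ or $S$, and let $[g]_\lambda\le\ell^q$ with $q\in[0,2]$ and $\lambda\ge1$. Then*
$$[\mathcal R(g\,dZ)]_\lambda\lesssim_r\min\{\ell^{q+\beta},\ \lambda^{-\beta/2}\ell^q\}.\tag{B.7}$$

*Proof.* We have $|L\ell^q|\lesssim\rho^{-2}\ell^q1_{\mathcal B_1}\le r^2\mathcal V\ell^q$. So $(L-\mathcal V)\ell^q\le-(1-\delta_0)\mathcal V\ell^q$ for small $r$, which gives (B.5). For (B.6), note that $\chi\ell^q=\mathcal V\ell^{q+2}$, and that $\ell\asymp r$ wherever $\chi<1$.

The Itô isometry, the inequality $2|ab|\le a^2+b^2$ and (B.1) give
$$[\mathcal R(g\,dZ)]_\lambda^2\lesssim\int_0^Te^{-2\lambda s}s^{-\alpha/2}Q_s([g]_\lambda^2)\,ds .$$
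The second bound in (B.7) follows from $Q_s\ell^{2q}\le\ell^{2q}$. For the first, use this inequality for $s\le\ell(x)^2$ and (B.6) for $s>\ell(x)^2$. ∎

Our controls are produced by the following *cascade*. Given an input field $\Phi$ and a field $a$ with values in $[\sigma_*,1]$, consider
$$w_0=\Phi+\mathcal R((1-a)\mathcal Vw_d),\qquad w_i=\mathcal R(\mathcal Vw_{i-1})\quad(1\le i\le d).\tag{B.8}$$
Put $w=w_0+\dots+w_d$ and $h=\mathcal Vw_d$. If $d\Phi=(L-\mathcal V)\Phi\,dt+dZ$, then adding the equations gives
$$dw=(Lw-ah)\,dt+dZ,\qquad w(0)=\Phi(0).\tag{B.9}$$
Let $\zeta_j=\zeta(2^j\rho)$, $j\ge0$, be a dyadic partition of unity, where $\zeta\in C_c^\infty((1/2,2))$ is nonnegative. Put $\zeta^J=\sum_{j\ge J}\zeta_j$, so that $\zeta^0=1$.

**Lemma B.2.** *Let $r\le r_0$ and $q\in[0,2]$. Suppose that (B.8) holds, that the functions $[w_i]_\lambda$ are bounded, and that $[\Phi]_\lambda\le K\ell^q$. No adaptedness is required.*

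1. *We have $[w_i]_\lambda\lesssim K\ell^q$ for all $i$, uniformly in $r$ and $\lambda\ge0$.*
2. *If $\eta=q-1-\beta+\vartheta(q-2-\nu)>0$, then $\mathcal E(\zeta^Jh)\lesssim_{r,\lambda}K^24^{-J\eta}$ for all $J\ge0$.*

*Proof.* Let $n_i=\sup_x[w_i]_\lambda/\ell^q$, which is finite. Minkowski's inequality and (B.5) give
$$n_i\le\frac{n_{i-1}}{1-\delta_0},\qquad n_0\le K+\frac{1-\sigma_*}{1-\delta_0}\,n_d .$$
So (1) follows from (B.4).

For (2), put $\ell_j=r2^{-j(1+\vartheta)}$. A shell $\{\rho\asymp2^{-j}\}\cap\mathcal B_4$ has volume $O(2^{-jd})$. On it, $\ell\asymp\ell_j$ and $|\nabla^k\mathcal V|\lesssim\ell_j^{-2-k}$. If $g(0)=0$ and $\psi$ is a cutoff with $|\nabla\psi|\lesssim1/\ell_j$, then testing the heat operator against $\psi^2g$ gives
$$\ell_j^2\iint\psi^2|\nabla g|^2\lesssim\iint_{\operatorname{supp}\psi}\big(g^2+\ell_j^4|(\partial_t-L)g|^2\big).$$
For $i\ge1$ we have $(\partial_t-L)w_i=\mathcal V(w_{i-1}-w_i)$ and $w_i(0)=0$. Apply the inequality to $g=\nabla^{k-1}w_i$ on finitely many nested shells. Induction on $i$ and $k$, starting from (1), gives
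$$\mathbb E\iint_{\text{shell}}|\nabla^kw_i|^2\lesssim K^2\ell_j^{2q-2k}2^{-jd}\qquad(k\le i).$$
Interpolating between the Sobolev norms of orders $0$ and $d$, we obtain
$$\mathcal E(\zeta_jh)^{1/2}\lesssim K\ell_j^{q-2-\nu}2^{-jd/2}\lesssim K2^{-j\eta},$$
where we used $d/2-\nu=1-\beta$. Sum over $j\ge J$. ∎

In Appendix E, the fields $a$ and $\Phi$ depend on the unknowns. For each fixed $\varepsilon$, the resulting systems have unique strong solutions with bounded second moments. Indeed, their coefficients have linear growth and are Lipschitz, except for products $\sigma(\cdot)\mathcal Vw_d$. Truncating $w_d$ at level $n$ in these products gives Lipschitz systems, with moments bounded uniformly in $n$.

The kernel of $(\mathcal R\mathcal V)^d$ is $O_\varepsilon(t^{d-1}G_t(x-y)1_{\mathcal B_3}(y))$, which is square integrable. Hence $\sup|w_d|\lesssim_\varepsilon\|w_0\|_{L^2([0,T]\times\mathcal B_3)}$. So the truncation is inactive with probability tending to one, and localization gives existence and pathwise uniqueness.

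## Appendix C. Proofs for Section 2.1

### Proof of Theorem 2.1

Normalize so that $c_A=1$ and $\sigma=\varsigma$. Take $x_1=0$ and write $\Delta=\Delta_n$. Let $F(\cdot)=\int e^{i\xi\cdot(\cdot)}\mu(d\xi)$, so that $\mu$ is a multiple of $|\xi|^{\alpha-d}d\xi$. For frequencies $\xi,\xi'$, put
$$\mathsf x=\tfrac12\xi\cdot A\xi,\qquad \mathsf y=\tfrac12\xi'\cdot A\xi',\qquad \mathsf z=\tfrac12(\xi+\xi')\cdot A(\xi+\xi').$$
The image of $\mu$ under $\xi\mapsto(\mathsf x,A^{1/2}\xi/|A^{1/2}\xi|)$ is the product of $\mathsf x^{\alpha/2-1}d\mathsf x/\Gamma(\alpha/2)$ and the law of $\omega$. Let
$$\phi_{\mathsf x}(s)=\sum_{j=0}^M(-1)^{M-j}\binom Mje^{-\mathsf x(j-s)}1_{s<j}.$$
Define
$$\begin{aligned}\gamma&=\iint\phi_{\mathsf x}(s)^2\,ds\,\mu(d\xi),\\ \Gamma_{k,l}&=\sum_{(a,b,c)}\iint\mu(d\xi)\mu(d\xi')\iint_{s'<s}\phi_{\mathsf z}(s-a)\phi_{\mathsf x}(s-b)e^{-\mathsf y(s-s')}\phi_{\mathsf y}(s'-c)\,ds'ds,\end{aligned}\tag{C.1}$$
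where $(a,b,c)$ runs through the permutations of $(0,k,k+l)$.

For $s<0$ we have $|\phi_{\mathsf x}(s)|=(1-e^{-\mathsf x})^Me^{\mathsf xs}$. Thus $|\phi_{\mathsf x}|\lesssim1$ and $\int|\phi_{\mathsf x}|\,ds\lesssim(1+\mathsf x)^{-1}$, and the integrals converge absolutely. Restricting the time variables to $(-m,\infty)$ changes them by $O(1/m)$.

Let $m=\lfloor\Delta^{-\alpha/4}\rfloor$ and $\tau=m\Delta$. Fix $i\ge m$ and put $t_0=(i-m)\Delta$. For $s>t_0$, define
$$\bar u(s,\cdot)=G_{s-t_0}*u(t_0,\cdot),\qquad X(s,y)=\int_{t_0}^s\!\!\int G_{s-s'}(y-y')\,W(ds',dy').$$
Write $\sigma_0$ and $\sigma_0'$ for $\sigma$ and $\sigma'$ evaluated at $Y^1(t_0)$. All $O$-terms below hold in every $L^p(\Omega)$.

Let $s-t_0\lesssim\tau$ and $e(y)=\tau^{H'}+|y|^{2H'}$. By (2.1) and (B.2),
$$u-\bar u=O(\tau^H),\qquad u-\bar u-\sigma_0X=O(\tau^He(y)),\qquad \bar u-Y^1(t_0)=O(e(y)).$$
Taylor's formula gives $\sigma(u)=\sigma(\bar u)+\sigma_0\sigma_0'X+O(\tau^He(y))$.

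Let $K_j$ be the kernel of $D_j$, for $j\in\{i,i+k,i+k+l\}$. The function $\bar u(\cdot,0)$ contributes $O(m^{-M})=O(\Delta)$ to $D_j$, by (B.1). The drift after $t_0$ contributes $O(\Delta)$. By (B.3),
$$D_j=\mathsf G_j+\sigma_0\sigma_0'\mathsf Z_j+O(\Delta^H\tau^{2H'}+\Delta),\qquad \mathsf G_j=\sigma_0\mathsf X_j+O(\Delta^H\tau^{H'}).$$
Here $\mathsf G_j$, $\mathsf X_j$ and $\mathsf Z_j$ are the integrals over $s>t_0$ of $K_j\sigma(\bar u)$, $K_j$ and $K_jX$ against $W$. The first two are $O(\Delta^H)$, and the last is $O(\Delta^H\tau^H)$.

Given $\mathcal F_{t_0}$, the $\mathsf G_j$ are jointly centered Gaussian, so their triple product has conditional mean zero. The variables $\mathsf X_j$ and $\mathsf Z_j$ are independent of $\mathcal F_{t_0}$.

Since $\mathsf Z_j$ is a double Wiener integral, $\mathbb E[\mathsf Z_j\mathsf X_{j'}\mathsf X_{j''}]$ is a sum of two pairings. In Fourier variables, pairing the outer noise at frequency $\xi$ and the inner noise at frequency $\xi'$ gives one term of (C.1), restricted to $s'>-m$ and multiplied by $\Delta^{4H}$. Therefore
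$$\mathbb E[D_iD_{i+k}D_{i+k+l}\,|\,\mathcal F_{t_0}]=\Delta^{4H}\Big(\Gamma_{k,l}\sigma_0^3\sigma_0'+O\big(m^{-1}+\Delta^{-H}\tau^{2H'}+\Delta^{1-2H}\big)\Big).$$
As $\tau\asymp\Delta^{1-\alpha/4}$ and $\alpha<2$, the error is a positive power of $\Delta$ when $H'$ is close to $H$. Moreover, $\alpha-1+4H=1$. After normalization, the main terms thus form a Riemann sum, which converges at a polynomial rate by (2.1).

The products minus their conditional means are $O(\Delta^{3H})$. They are uncorrelated when their indices differ by more than $m+k+l+M$. Their normalized sum therefore has $L^2$ norm
$$O\big(\Delta^{\alpha-1+3H}\sqrt{m/\Delta}\big)=O(\Delta^{\alpha/8}).$$
The terms with $i<m$ contribute $O(m\Delta^{\alpha-1+3H})=O(\Delta^{1/2})$. This proves the cubic limit.

The same expansion gives $\mathbb E[D_i^2|\mathcal F_{t_0}]=\Delta^{2H}(\gamma\sigma_0^2+O(\Delta^\eta))$ for some $\eta>0$. The quadratic limit follows in the same way. ∎

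### Proof of Theorem 2.2

Put $K_i(s,\cdot)=G_{i\Delta-s}-G_{(i-1)\Delta-s}$ and
$$M^j_i(t)=\int_0^t\!\!\int K_i(s,x_j-y)\sigma(s,y)\,W(ds,dy).$$
Then $\|M_i^j(t)\|_4\lesssim\Delta^H$. The drift has increments $O(\Delta|\log\Delta|)$. The function $t\mapsto(G_t*u_0)(x_j)$ has bounded variation and increments $O(\sqrt\Delta)$. Hence
$$\mathrm{RC}(\Delta)=\sum_iM_i^1(T)M_i^2(T)+O(\Delta^H|\log\Delta|)$$
in $L^1$. By Itô's formula, the sum equals $\sum_i\langle M_i^1,M_i^2\rangle_T+Z_\Delta$, where
$$Z_\Delta=\sum_i\int_0^T(M_i^1\,dM_i^2+M_i^2\,dM_i^1).$$

*The brackets.* Fix $s$ and put $\tau=i\Delta-s>0$. The kernel $K_i(s,\cdot)$ has integral $1$ if $\tau\le\Delta$, and integral $0$ otherwise. It is bounded by $G_\tau+G_{\tau-\Delta}$, and by a multiple of $(\Delta/\tau)G_{2\tau}$ if $\tau\ge2\Delta$.

For Riesz noise, replace $\sigma(s,y)\sigma(s,y')F(y-y')$ in the brackets by its value at $(y,y')=(x_1,x_2)$. The result is $I_{12}+O(\Delta)$. The $L^1$ error in the replaced factor is at most a multiple of
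$$(|y-x_1|+|y'-x_2|)^\delta(1+F(y-y')).$$
Its integral against $G_t(x_1-y)G_{t'}(x_2-y')$ is $O((t\vee t')^{\delta/2})$. This follows from Hölder's inequality, because $\sup_t(G_t*F^p)(x_1-x_2)<\infty$ for $1<p<d/\alpha$. The total error is therefore
$$O\Big(\sum_{j\ge1}j^{-2}(j\Delta)^{\delta/2}\Big)=O(\Delta^{\delta/2}).$$
For white noise, the same bound follows from $G_t(x_1-x_2)\lesssim t^{\delta/2}$.

*The martingale term.* Let $\tau_\Delta(s)\in(0,\Delta]$ be the time from $s$ to the next grid point. By (B.1),
$$\sum_i|K_i(s,\cdot)|\lesssim G_{\tau_\Delta(s)}+\int_{\tau_\Delta(s)}^TG_{2t}\,\frac{dt}t .$$
For any translates of $G_t$ and $G_{t'}$, the product $\langle\cdot,\cdot\rangle_F$ is at most a multiple of $(t+t')^{-\alpha/2}\le t^{-\alpha/8}t'^{-3\alpha/8}$. So for $\Delta\le\Delta'$, the Itô isometry and the Cauchy–Schwarz inequality give
$$|\mathbb E[Z_\Delta Z_{\Delta'}]|\lesssim(\Delta\Delta')^H\int_0^T\tau_\Delta^{-\alpha/8}\tau_{\Delta'}^{-3\alpha/8}\,ds\lesssim(\Delta\Delta')^{(1-\alpha)/2}(\Delta/\Delta')^{\alpha/8}.$$
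For $\alpha<1$, take $\Delta'=\Delta$ and note that $H>(1-\alpha)/2$. For $\alpha=1$, the covariances decay geometrically along dyadic scales, so the average over $n$ scales has variance $O(1/n)$. The other errors are summable along these scales. ∎

## Appendix D. Details for the proof of Theorem 2.3

### Proof of Lemma 3.1

For a function $\varphi(p,q)$, define
$$\mathcal T\varphi=\sum_{e\in\{\mathsf x,\mathsf z\}}\left\{\frac1{\mathsf x+\mathsf z-\mathsf y}\Big(\frac{\varphi(\mathsf y,e)}{2\mathsf y}-\frac{\varphi(\mathsf x+\mathsf z,e)}{\mathsf x+\mathsf y+\mathsf z}\Big)+\frac{\varphi(\mathsf y+e,\mathsf y)+\varphi(\mathsf y+e,e)}{2\mathsf y(\mathsf x+\mathsf y+\mathsf z)}\right\}.$$
Let $t_1\le t_2\le t_3$. Sum
$$\int_{-\infty}^{a\wedge b}\int_{-\infty}^{s\wedge c}e^{-\mathsf z(a-s)-\mathsf x(b-s)-\mathsf y(s+c-2s')}\,ds'ds$$
over the permutations $(a,b,c)$ of $(t_1,t_2,t_3)$. Direct integration shows that the result is $\mathcal T\varphi$ with $\varphi=e^{-p(t_2-t_1)-q(t_3-t_2)}$. The first term in braces comes from $c=t_1$, and the second from $c=t_3$ and $c=t_2$.

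Now take differences of order $M$ in each of the three times, at $(0,k,k+l)$. With $\mathsf p=e^{-p}$ and $\mathsf q=e^{-q}$, we obtain
$$\Gamma_{k,l}=\iint\mathcal T\big(\varpi\,\mathsf p^{k-M-1}\mathsf q^{l-M-1}\big)\,d\mu\,d\mu,\qquad \varpi=\mathsf p\mathsf q\big[(1-\mathsf p)(\mathsf p-\mathsf q)(\mathsf q-1)\big]^M .$$

For $\Psi\in C^1([0,1]^2)$ and $\varphi=\varpi\Psi(\mathsf p,\mathsf q)$, we claim that
$$|\mathcal T\varphi|\lesssim\|\Psi\|_{C^1}\,e^{-\mathsf y/2}(e^{-\mathsf x}+e^{-\mathsf z}).$$
For the first term, apply the mean value theorem to $p\mapsto\varphi(p,e)/(p+\mathsf y)$. Its derivative is $O(\|\Psi\|_{C^1}e^{-p-e})$ because $M\ge2$, and we have $\mathsf x+\mathsf z\ge\mathsf y/2$. In the second term, $\varpi$ contains the factors $1-e^{-\mathsf y}$ and $1-e^{-\mathsf y-e}$, which control the denominator. This proves the claim.

The bound is $\mu\otimes\mu$-integrable, and polynomials are dense in $C^1$. So the $\Gamma_{k,l}$ determine $\iint\mathcal T\varphi\,d\mu\,d\mu$ for every $\varphi\in C_c^\infty(\{0<p<q\})$. For such $\varphi$, only the terms $\varphi(\mathsf y,e)$ remain.

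Take $\varphi=2p\,\varphi_1(p)\varphi_2(q)$. Here $\varphi_2\in C_c^\infty((1,2))$ is fixed, nonnegative and nonzero, while $\varphi_1\in C_c^\infty((0,10^{-2}))$ is arbitrary. Since $\mathsf z=\mathsf x+\mathsf y+2\sqrt{\mathsf x\mathsf y}\,\Theta$, we recover $\mathbb E[J(y,\sqrt y\,\Theta)]$ for all small $y>0$, where
$$J(y,v)=\int_0^\infty\frac{\varphi_2(x)+\varphi_2(x+y+2\sqrt x\,v)}{2x+2\sqrt x\,v}\,x^{-\beta}\,dx .$$
The function $J$ is smooth near the origin and depends on neither $d$ nor $A$.

The law of $\Theta$ is symmetric. Hence the coefficient of $y^k$ in the expansion of $\mathbb E[J(y,\sqrt y\,\Theta)]$ is $J_k\mathbb E[\Theta^{2k}]$ plus a known combination of lower moments. Here $J_k$ is the coefficient of $v^{2k}$ in $J(0,v)$. Expanding and integrating by parts, we find
$$J_k=\frac{1+S_k}2\int_0^\infty\varphi_2(x)x^{-1-k-\beta}\,dx,\qquad S_k=\sum_{j=0}^{2k}\binom{k+\beta}j(-2)^j .$$

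It remains to show that $S_k\ne-1$. Pascal's rule gives
$$S_{k+1}+S_k=\frac{2^{2k+1}\beta}{k+1}\binom{k+\beta}{2k+1}=(-1)^kd_k,\qquad d_k=\frac{4^{k+1}\beta^2}{(2k+2)!}\prod_{i=1}^k(i^2-\beta^2)>0 .$$
By Gauss's summation formula, $1-\sum_{k\ge0}d_k={}_2F_1(\beta,-\beta;\frac12;1)=\cos\pi\beta$. Thus $(-1)^kS_k$ decreases strictly from $1$ to $\cos\pi\beta$. In particular, $|S_k|<1$ for $k\ge1$.

So $J_k\ne0$ for all $k$, and the moments of the bounded variable $\Theta$ are determined recursively. ∎

### Proof of Lemma 3.2

The density of $\omega$ is bounded above and below. Hence $\mathbb P(\Theta>1-\epsilon)\asymp\epsilon^{(d-1)/2}$ as $\epsilon\to0$, which determines $d$. If $d=1$, then $\Xi=0$. So assume $d\ge2$, in which case $0<2\nu<d$.

For $z\in(0,1)$, let $Z,Z'$ be jointly Gaussian standard vectors in $\mathbb R^d$ with cross-covariance $\sqrt{1-z}\,I$. Put
$$\psi(z)=\mathbb E\big[(Z\cdot BZ)^{-\nu}(Z'\cdot BZ')^{-\nu}\big]<\infty .$$
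The joint density of $(Z,Z')$ depends only on the two lengths and the angle. By polar coordinates, the law of $\Theta$ therefore determines $\psi$ up to a constant factor.

Let $b_1\le\dots\le b_d$ be the eigenvalues of $B$. Writing the negative powers as gamma integrals gives
$$\psi(z)\propto\iint_{(0,\infty)^2}(st)^{\nu-1}\prod_i\big(1+(s+t)b_i+zstb_i^2\big)^{-1/2}\,ds\,dt .$$
Substitute $p=s+t$ and $v=4zst/p^2$. Then
$$\psi(z)\propto z^{1/2-\nu}\int_0^z\frac{v^{\nu-1}\mathcal K(v)}{\sqrt{z-v}}\,dv,\qquad \mathcal K(v)=\int_0^\infty p^{2\nu-1}\prod_i\Big(1+pb_i+\frac{vp^2b_i^2}4\Big)^{-1/2}dp .$$
By uniqueness for Abel's integral equation, $\mathcal K$ is determined on $(0,1)$ up to a constant.

Put $g(m)=\prod_i(1+mb_i)^{-1/2}$. For $v=4\lambda/(1+\lambda)^2$ with $\lambda>0$, the substitution $p=(1+\lambda)m$ factorizes the product:
$$(1+\lambda)^{-2\nu}\mathcal K(v)=\int_0^\infty m^{2\nu-1}g(m)g(\lambda m)\,dm .$$
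For $s$ near $\nu$, the Mellin transform of the right side in $\lambda$ is $\mathcal M(s)\mathcal M(2\nu-s)$, where $\mathcal M$ is the Mellin transform of $g$. Since $g(m)=\mathbb E[e^{-mZ\cdot BZ/2}]$,
$$\mathcal M(s)=\frac{\Gamma(s)\Gamma(d/2-s)}{\Gamma(d/2)}\,\mathcal N_B(s).$$
Here $\mathcal N_B(s)$ is the average of $(e\cdot Be)^{-s}$ over uniformly distributed unit vectors $e$. Finally,
$$\mathbb E[e^{-s\Xi}]=\frac{\mathcal N_B(\nu+s)\,\mathcal N_B(\nu-s)}{\mathcal N_B(\nu)^2}.\tag{D.1}$$
So this moment generating function is determined near zero. ∎

### Proof of Lemma 3.3

The largest point in the support of $\Xi$ is $\log(a_d/a_1)$. This settles the case $d\le2$ and the case where $A$ is a multiple of the identity.

Let $d\ge3$. As a function on the product of two spheres, $\Xi$ has the critical values $\log(b_i/b_j)$. Its law has a smooth density away from these values.

If the eigenvalues are simple, the critical points are pairs of eigenvectors. They are nondegenerate, with Morse index $d-1+i-j$. If all critical points on a level have the same index, their leading stationary phase contributions have the same argument. The Fourier transform of the law, localized near that level, then decays exactly like $|t|^{1-d}$. So the law is not smooth there. This applies to every positive critical value if $d=3$ and the eigenvalues are simple, and also in the fourth case of rigidity.

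Let $d=3$. The law is nonsmooth somewhere in $(0,\log(b_3/b_1))$ exactly when the eigenvalues are simple. In that case we recover the set $\{b_2/b_1,b_3/b_2\}$. Otherwise, $b_2\in\{b_1,b_3\}$. In both cases $\tilde B$ has the shape of $B$ or $B^{-1}$.

In the fourth case of rigidity, $B$ has $d(d-1)/2$ distinct positive critical values. Each is a critical value for $\tilde B$, which can have no others. The gaps $\log(b_{i+1}/b_i)$ are exactly the elements of this set that are not sums of two of its elements. Such elements must also be gaps of $\tilde B$, so the gaps of $\tilde B$ are a permutation of those of $B$. By rational independence, the sum of two gaps belongs to the set only if they are adjacent for $B$. The permutation is therefore the identity or the reversal. Again, $\tilde B$ has the shape of $B$ or $B^{-1}$.

It remains to treat the inversion when $\alpha\ne d/2$, which is automatic for $d\ge4$. Suppose that $B$ and $B^{-1}$ give the same law of $\Xi$. The change of variables $e\mapsto B^{-1/2}e/|B^{-1/2}e|$ shows that
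$$\mathcal N_{B^{-1}}(s)=(\det B)^{1/2}\mathcal N_B(d/2-s).$$
Put $h(s)=\log\mathcal N_B(s)-\log\mathcal N_B(d/2-s)$. By (D.1), $h(s+\alpha-d/2)-h(s)$ is constant, so $h'$ is periodic. The function $\log\mathcal N_B$ is convex with bounded derivative, so $h'$ also has a limit at infinity. Hence $h'$ is constant.

It follows that $\mathcal N_B(s)=c^s\mathcal N_{B^{-1}}(s)$ for some $c>0$. Since $\mathcal N_B$ determines $g$, and hence the eigenvalues, $B$ and $B^{-1}$ have the same shape. ∎

## Appendix E. Details for the proof of Theorem 2.4

### Proof of Lemma 3.4

Take $\ell=r_0\rho$ and $q=1+\beta+\theta\le2$. Solve the cascade (B.8) with $u^h=U-w$, $a=\sigma(u^h)$ and
$$\Phi=Q_te_2+\mathcal R\big(e_0\,dt+e_1\,dW^0+dE\big)+\mathcal R\big((f(U)-f(u^h))\,dt+(\sigma(U)-\sigma(u^h))(dW^0+dS)\big).$$
By (B.9), $u^h$ solves (3.2) with initial value $u_0$ and driving noises $(W^h,S)$.

Jensen's inequality and (B.6) give
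$$[Q_te_2]^2+[\mathcal R(dE)]^2\le\int_0^TQ_s\big(e_2^2+\|E(T,\cdot)\|_2^2\big)\,ds\lesssim K^2\ell^4 .$$
By (B.6) and (B.7), we also have $[\mathcal Re_0]\lesssim K\ell^2$ and $[\mathcal R(e_1dW^0)]_\lambda\lesssim K\ell^q$.

Let $n=\sup_x[w]_\lambda/\ell^q$. The Lipschitz property of $f$ and $\sigma$, together with (B.5) and (B.7), bounds the last part of $\Phi$ by a multiple of $\lambda^{-\beta/2}n\ell^q$. Lemma B.2(1) now gives $n\lesssim K+\lambda^{-\beta/2}n$.

Choosing $\lambda$ large, independently of $\varepsilon$, we obtain $n\lesssim K$ and $[\Phi]_\lambda\lesssim K\ell^q$. Lemma B.2(2) applies with $\eta=\theta$ and gives $\mathcal E(h)\lesssim K^2$. Let $X$ be the record of $u^h$. The two assertions follow from (A.1) and $[w](x_j)\lesssim K\varepsilon$. ∎

### Proof of Proposition 3.5

Let two models of the extended class have the same vector and matrix. Write $u_j$ and $S_j$ for $\tilde u$ and $\tilde S$, translated so that $\tilde x_j$ moves to $x_j$.

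The restrictions of $W^0$ to the balls $B(x_j,4R)$ are independent, and the same holds in the second model. We can therefore couple the two noises so that these restrictions agree after translation. Independently, couple $S$ and $\tilde S$ as jointly Gaussian noises, white in time, with $S(t,x_j)=\tilde S(t,\tilde x_j)$ for all $j$. This is possible because the two matrices agree.

Let $\chi_j$ be the part of $\chi$ near $x_j$. Let $Z$ solve
$$dZ=LZ\,dt+\sum_j\chi_j\sigma(u_j)(dW^0+dS_j),\qquad Z(0)=0 .$$
In the mild representation of $R_j=u_j-Z$, the noise in $B(x_j,2R)$ cancels. So on $B(x_j,3R/2)$ we have $(\partial_t-L)R_j=\tilde f(u_j)$. Moreover, $R_j$ and $\nabla R_j$ have bounded second moments there. This uses that $\tilde u_0$ is Lipschitz, that $\int|\nabla G_t|\lesssim t^{-1/2}$, and that $|\nabla G_t(y)|\lesssim G_{2t}(y)$ for $|y|\ge R/2$.

Choose smooth cutoffs $\chi_j'$ that equal $1$ on $B(x_j,R)$ and are supported in $B(x_j,3R/2)$. Put
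$$U=Z+\sum_j\chi_j'R_j .$$
Then $U=u_j$ on $B(x_j,R)$, so the record of $U$ is $\tilde Y$. We check the hypotheses of Lemma 3.4, with $K$ independent of $\varepsilon$.

- The drift error $e_0=\sum_j(\chi_j'\tilde f(u_j)-R_jL\chi_j'-A\nabla\chi_j'\cdot\nabla R_j)-f(U)$ has bounded second moments.
- The field $e_1=\sum_j\chi_j\sigma(u_j)-\sigma(U)$ is bounded and vanishes on $\mathcal B_1$.
- We have $dE=\sum_j\chi_j\sigma(u_j)\,dS_j-\sigma(U)\,dS$, so $\|E(T,\cdot)\|_2$ is bounded. On $B(x_j,R)$ this reads $dE=\sigma(U)\,d(S_j-S)$, and hence $\|E(T,x)\|_2\lesssim|x-x_j|$.
- The function $e_2=U(0)-u_0$ is bounded and Lipschitz, and it vanishes at the sensors.

Let $\varepsilon\to0$ and apply Lemma A.1 with $X'_\varepsilon=\tilde Y$ and $a'=0$. This gives $\tilde P\ll P$. Exchanging the models gives $P\ll\tilde P$. ∎

### Proof of Proposition 3.6

By Proposition 3.5, we may assume that $f=0$ and $S=\sum_{n=1}^N\varphi_nB_n$. Here $B=(B_n)$ is a standard Brownian motion, and the $\varphi_n$ are smooth and supported in $\mathcal B_2$. Let $P$ be the law of the record of this model, and $P_0$ the law for $S=0$.

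*Construction.* Take $\ell=r\rho^{1+\theta}$ with $r\le r_0$, and fix $J\ge0$. Solve the cascade (B.8) with
$$a=\sigma(v),\qquad \Phi=\mathcal R(\sigma(v)\,dS),$$
together with
$$dv=Lv\,dt+\sigma(v)\,dW^*,\qquad v(0)=u_0,\qquad W^*=W^0+\int_0^\cdot\zeta^Jh\,dt .$$
For fixed $(t,x)$, we have
$$\Phi(t,x)=\int_0^tk(s)\cdot dB(s),\qquad k_n(s)=Q_{t-s}(\sigma(v(s))\varphi_n)(x),\qquad |k(s)|\lesssim Q_{t-s}\chi(x).\tag{E.1}$$
By (B.6) and $Q_s\chi\le1$,
$$\|Q_\cdot\chi(x)\|_{L^1(0,T)}\lesssim\ell(x)^2,\qquad \|Q_\cdot\chi(x)\|_{L^2(0,T)}\lesssim\ell(x).\tag{E.2}$$
So $[\Phi]\lesssim\ell$. Lemma B.2(1) gives $[w_i]\lesssim r\rho^{1+\theta}$, uniformly in $r$ and $J$.

*Comparison with $P$.* By (B.9), the field $U=v+w$ satisfies
$$dU=\big(LU-\sigma(v)(1-\zeta^J)h\big)\,dt+\sigma(v)(dW^0+dS),\qquad U(0)=u_0 .$$
We have $[\sigma(v)-\sigma(U)]\lesssim r\rho^{1+\theta}$. The drift error vanishes if $J=0$. In general it is supported in $\{\rho\ge2^{-J}\}$ and satisfies $[e_0]\lesssim1/\ell$.

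Lemma 3.4 therefore provides a process $X_\varepsilon$ whose $L^2$ distance from the record $X_\varepsilon^0$ of $v$ tends to zero with $\varepsilon$, and such that
$$\mathrm{KL}(\mathrm{Law}\,X_\varepsilon\,|\,P)\le K_{r,J}<\infty,\qquad K_{r,0}\lesssim r^2.\tag{E.3}$$

*Comparison with $P_0$.* From now on, constants may depend on $r$, but not on $J$ or $\varepsilon$. The next lemma says that $W^*$ carries little information about short increments of $B$.

**Lemma E.1.** *Let $k$ be a predictable $\mathbb R^N$-valued process with $|k|\le\bar k$, where $\bar k\in L^2(0,T)$ is deterministic. Then*
$$\Big\|\mathbb E\Big[\int_0^Tk\cdot dB\,\Big|\,W^*\Big]\Big\|_2^2\lesssim\|\bar k\|_{L^1}\|\bar k\|_{L^2}.$$

*Proof.* Let $z_0,\dots,z_d$ solve the cascade with the same $a=\sigma(v)$ and the input $\Phi'=\mathcal R(\sigma(v)\sum_n\varphi_nk_n)$. This is a linear system that is solved path by path, and its solution is adapted. Young's inequality and (E.2) give, on every path,
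$$\|\Phi'(\cdot,x)\|_{L^2(0,T)}\lesssim\min\{\|\bar k\|_{L^2}\ell^2,\|\bar k\|_{L^1}\ell\}\le(\|\bar k\|_{L^1}\|\bar k\|_{L^2})^{1/2}\ell^{3/2}.$$
Apply Lemma B.2 pathwise with $q=3/2$. The exponent $\eta$ is then $\eta_*$, which is positive by (3.3). So $g=\zeta^J\mathcal Vz_d$ satisfies the deterministic bound
$$\int_0^T\|g\|^2_{\mathcal H}\,dt\lesssim\|\bar k\|_{L^1}\|\bar k\|_{L^2}.\tag{E.4}$$

Given $v$, the cascade is linear. Hence, for every real $c$, the fields $v$ and $w_i+cz_i$ solve the system of our construction with $(W^0,B)$ replaced by
$$\Big(W^0-c\int_0^\cdot g\,dt,\ \ B+c\int_0^\cdot k\,dt\Big).$$
The process $W^*$ is unchanged, because the shift of $W^0$ cancels the change in $\zeta^Jh$.

Put $\mathsf M=\int\langle g,dW^0\rangle_{\mathcal H}-\int k\cdot dB$. This martingale has a bounded bracket. Under the measure whose density is the stochastic exponential of $c\mathsf M$, the shifted pair has the original law of $(W^0,B)$. By uniqueness, the law of $W^*$ under this measure does not depend on $c$.

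Differentiating at $c=0$ gives $\mathbb E[\mathsf M_T\,|\,W^*]=0$. Thus $\int k\cdot dB$ and $\int\langle g,dW^0\rangle_{\mathcal H}$ have the same conditional mean. The lemma follows from (E.4) and the Itô isometry. ∎

By (E.1), (E.2) and Lemma E.1,
$$\|\mathbb E[\Phi(t,x)\,|\,W^*]\|_2\lesssim\ell(x)^{3/2}.$$
The field $v$ is a function of $W^*$. So the conditional means $\mathbb E[w_i|W^*]$ solve the cascade with $a=\sigma(v)$ and input $\mathbb E[\Phi|W^*]$. Lemma B.2 with $q=3/2$ and the bound (A.2) give
$$\mathrm{KL}(\mathrm{Law}\,X^0_\varepsilon\,|\,P_0)\le\tfrac12\mathcal E\big(\zeta^J\mathbb E[h\,|\,W^*]\big)\lesssim_r4^{-J\eta_*}.\tag{E.5}$$

*Conclusion.* We let $\varepsilon\to0$ and apply Lemma A.1 to (E.3) and (E.5), once in each direction. With $J=0$, every $P_0$-null set has $P$-measure $O(r)$. Letting $r\to0$ gives $P\ll P_0$. With $r=r_0$, every $P$-null set has $P_0$-measure $O(2^{-J\eta_*})$. Letting $J\to\infty$ gives $P_0\ll P$. ∎

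## References

1. Bibinger, M. and Trabs, M. (2020). Volatility estimation for stochastic PDEs using high-frequency observations. *Stochastic Process. Appl.* 130, 3005–3052.
2. Bismut, J.-M. (1981). Martingales, the Malliavin calculus and hypoellipticity under general Hörmander's conditions. *Z. Wahrsch. Verw. Gebiete* 56, 469–505.
3. Bogachev, V. I. (1998). *Gaussian Measures.* Amer. Math. Soc.
4. Bossert, P. (2023). Parameter estimation for second-order SPDEs in multiple space dimensions. arXiv:2310.17828.
5. Butkovsky, O., Kulik, A. and Scheutzow, M. (2020). Generalized couplings and ergodic rates for SPDEs and other Markov models. *Ann. Appl. Probab.* 30, 1–39.
6. Castruccio, S. (2026). A general framework for identifiability and estimation of microergodic parameters: the Matérn model and beyond. arXiv:2612.10006.
7. Cheridito, P. (2001). Mixed fractional Brownian motion. *Bernoulli* 7, 913–934.
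8. Chong, C. (2020). High-frequency analysis of parabolic stochastic PDEs. *Ann. Statist.* 48, 1143–1167. Numbering refers to arXiv:1806.06959.
9. Chong, C. (2019). High-frequency analysis of parabolic stochastic PDEs with multiplicative noise. arXiv:1908.04145.
10. Cialenco, I. and Huang, Y. (2017). A note on parameter estimation for discretely sampled SPDEs. arXiv:1710.01649.
11. Dalang, R. C. (1999). Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s. *Electron. J. Probab.* 4, no. 6.
12. Dupuis, P. and Ellis, R. S. (1997). *A Weak Convergence Approach to the Theory of Large Deviations.* Wiley.
13. Hairer, M. (2002). Exponential mixing properties of stochastic PDEs through asymptotic coupling. *Probab. Theory Related Fields* 124, 345–380.
14. Hildebrandt, F. and Trabs, M. (2021). Parameter estimation for SPDEs based on discrete observations in time and space. *Electron. J. Stat.* 15. Numbering refers to arXiv:1910.01004.
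15. Lehec, J. (2013). Representation formula for the entropy and functional inequalities. *Ann. Inst. Henri Poincaré Probab. Stat.* 49, 885–899.
16. Li, Y., Hu, Y. and Yan, L. (2026). Exact temporal variations and parameter estimation for space–time fractional stochastic heat equations driven by multiplicative noise. arXiv:2610.04564.
17. Liptser, R. S. and Shiryaev, A. N. (2001). *Statistics of Random Processes I*, 2nd ed. Springer.
18. Nourdin, I. (2008). Asymptotic behavior of weighted quadratic and cubic variations of fractional Brownian motion. *Ann. Probab.* 36, 2159–2175.
19. Olivera, C. and Tudor, C. (2025). Temporal quadratic and higher order variation for the nonlinear stochastic heat equation and applications to parameter estimation. arXiv:2504.18450.
20. Petersson, A. and Schroers, D. (2025). Nonparametric inference for noise covariance kernels in parabolic SPDEs using space-time infill-asymptotics. arXiv:2508.20947.
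21. Pospíšil, J. and Tribe, R. (2007). Parameter estimates and exact variations for stochastic heat equations driven by space-time white noise. *Stoch. Anal. Appl.* 25, 593–611.
22. Sanz-Solé, M. and Sarrà, M. (2002). Hölder continuity for the stochastic heat equation with spatially correlated noise. In *Seminar on Stochastic Analysis, Random Fields and Applications III*, 259–268. Birkhäuser.
23. van Zanten, H. (2007). When is a linear combination of independent fBm's equivalent to a single fBm? *Stochastic Process. Appl.* 117, 57–70.
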